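# Wavelet density estimation under slowly decaying dependence: exact rates and a new elbow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannaz and Wintenberger showed that wavelet thresholding estimates the marginal density of a weakly dependent sequence at the i.i.d. rate, up to logarithms. Their theorem needs stretched-exponential decay of dependence and a threshold constant that depends on this decay. We construct an adaptive estimator with no logarithmic loss in the dense and sparse zones, for every $L^p$ loss with $p<\infty$. For $\tilde\phi$-dependence it needs only $\sum_r\phi(r)\log r<\infty$, and the power of the logarithm in this condition is optimal. For strong mixing at rate $r^{-a}$, $a>1$, we determine the minimax rate over Besov balls. The elbow between the two zones depends on $a$, and the i.i.d. rate can fail although the mixing coefficients are summable.

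## 1. Setting and previous results

Let $(X_t)_{t\in\mathbb Z}$ be strictly stationary, with marginal density $f\in L^2$ supported in $[0,1]$. We observe $X_1,\dots,X_n$. The risk of an estimator is $\mathbb E\|\hat f-f\|_p^p$, where $1\le p<\infty$.

Fix a compactly supported, Lipschitz, orthonormal wavelet basis. For $j\ge0$, let $\psi_{jk}$, $1\le k\le N_j$, be the wavelets of level $j$ whose supports meet $[0,1]$. The scaling functions are included in level $0$. Then $N_j\asymp2^j$, and the supports have length $\lesssim2^{-j}$ and bounded overlap. Hence, with $|\cdot|_p$ the $\ell^p$ norm,

$$\Big\|\sum_kc_k\psi_{jk}\Big\|_p\lesssim2^{j(1/2-1/p)}|c|_p,\qquad1\le p\le\infty.\tag{1}$$

Let $\theta_j=(\int f\psi_{jk})_k$. Fix $1\le\pi,q\le\infty$ and $s>1/\pi$, and put $u=s-1/\pi$. The Besov ball $\mathcal F(M)$ consists of the densities with
$$\big\|\big(2^{j(u+1/2)}|\theta_j|_\pi\big)_{j\ge0}\big\|_{\ell^q}\le M.$$
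Its members are continuous and uniformly bounded. For lower bounds we assume that $\mathcal F(M/2)$ contains some density $f_0$.

For $0\le\rho<1$, define
$$\Delta_\rho=\frac{2s+1}p-\frac1\pi-s\rho,\qquad\gamma_\rho=\min\Big\{\frac s{2s+1},\ \frac{u+1/p}{2u+1+\rho}\Big\}.$$
The first entry of the minimum is strictly smaller exactly when $\Delta_\rho>0$.

### Dependence conditions

The one-point $\tilde\phi$-coefficient of Dedecker and Prieur [6] is
$$\phi(r)=\Big\|\sup_x\big|\mathbb P(X_r\le x\mid X_i,\,i\le0)-\mathbb P(X_r\le x)\big|\Big\|_\infty.$$
Let $\alpha(r)$ and $\beta(r)$ be the usual strong mixing and absolute regularity coefficients. We consider the following conditions, where $B>0$.

- **$(\Phi_\omega)$** $\ \sum_{r\ge1}\phi(r)(1+\log r)^\omega\le B$.
- **$(\Lambda)$** There are $b_0>0$ and $b_1>b_2\ge0$ with the following properties for all $r\ge1$. The pair $(X_0,X_r)$ has a density $f_r\le B\exp(Br^{b_2})$. For bounded $\ell^1$-Lipschitz functions $F$ of $k$ past and $G$ of $l$ future coordinates, separated by a time gap of at least $r$,
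$$|\mathrm{Cov}(F,G)|\le\big(k\|G\|_\infty\mathrm{Lip}F+l\|F\|_\infty\mathrm{Lip}G+kl\,\mathrm{Lip}F\,\mathrm{Lip}G\big)Be^{-b_0r^{b_1}}.$$
- **$(A_a)$** $\ \alpha(r)\le Br^{-a}$ for $r\ge1$.
- **$(B_a)$** $\ \beta(r)\le Br^{-a}$ for $r\ge1$. This implies $(A_a)$.

The first two conditions allow non-mixing processes, such as time-reversed expanding maps and non-causal Bernoulli shifts.

### Previous results

For i.i.d. data, Donoho, Johnstone, Kerkyacharian and Picard [9] proved the lower bound $n^{-ps/(2s+1)}$, and the lower bound $(\log n/n)^{p\gamma_0}$ when $\Delta_0\le0$.

Gannaz and Wintenberger [11, Theorem 3.1] proved the upper bound $(\log n/n)^{p\gamma_0}$, with an extra factor $(\log n)^{(p/2-1/q)_+}$ when $\Delta_0=0$. They assume a covariance condition (D). They verify it in two situations: stretched-exponential $\tilde\phi$-dependence, and $(\Lambda)$.

Under polynomial decay $r^{-a}$, the best results I know are these.

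- **Adaptive, $\beta$- or $\tau$-mixing.** The i.i.d. rate is obtained for large $a$ in [2, 4, 18]. For $p=2$ and $\pi\ge2$, Lerasle [14] needs $a>3$ for $\beta$-mixing (in probability) and $a>6$ for $\tau$-mixing. Data-driven penalties are given in [15].
- **Adaptive, $\alpha$-mixing.** Ammous, Dedecker and Duval [1] need $a>5$ for $p=2$, and lose a logarithm. Their survey notes that the existing adaptive results for $\alpha$- and $\beta$-mixing all require $a>3$.
- **Known smoothness.** Viennet [19] obtains the i.i.d. rate for $\pi=p\ge2$ under $\sum r^{p-2}\beta(r)<\infty$, that is, $a>p-1$. Dedecker and Merlevède [5] extend this to weaker coefficients.

I know of no earlier matching lower bound for this problem that depends on $a$.

## 2. The estimator and the results

The estimator has parameters $\rho\in[0,1)$, $\omega\in[1,2]$, an integer $h\ge1$, and $\kappa\ge1$. Put
$$\tau=\kappa\sqrt{\log n/n},\qquad J=\big\lfloor\log_2\big(ne^{-\sqrt{\log n}}\big)\big\rfloor,$$
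and let $K$ be the least odd integer that is at least $\kappa\log n$.

**Blocks.** Take $2h-1$ *pilot blocks* of $m_0=\lfloor n/(8h)\rfloor$ consecutive observations, followed by $K$ *validation blocks* of $m=\lfloor n/(4K)\rfloor$ observations. Precede each block by an unused gap of its own length.

On each block, compute the empirical mean of every $\psi_{jk}$ with $j\le J$. Add to each mean an independent uniform variable on $[-1/n,1/n]$. This *dither* is needed only under $(\Lambda)$. Averaging the final estimator over the dither removes the randomisation without increasing the risk.

**Selection at level $j$.** Write $N=N_j$. Let $y\in\mathbb R^N$ be the coordinatewise median of the pilot means, and let $Y_1,\dots,Y_K\in\mathbb R^N$ be the validation means. For each $\lambda\in2^{\mathbb Z}$, form the *shell*
$$G=\{k:\lambda\le|y_k|<2\lambda\},\qquad L=|G|,\qquad v=\mathrm{sign}(y)\mathbf 1_G.$$
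Keep a nonempty shell if

$$\lambda\ge T(L):=\frac{\tau\,(N/L)^{\rho/2}}{(2+\log L)^{\omega/2}}\qquad\text{and}\qquad\hat\mu:=\operatorname*{median}_{l\le K}\frac{v\cdot Y_l}L\ge\frac\lambda2.\tag{2}$$

Set $\hat\theta_{jk}=y_k$ on kept shells and $\hat\theta_{jk}=0$ elsewhere. The estimator $\hat f$ is $\sum_{j\le J}\sum_k\hat\theta_{jk}\psi_{jk}$, restricted to $[0,1]$ and with values clipped to $[0,\kappa]$. For a forward orbit of an expanding map, apply the procedure to the reversed sample.

For large shells, $T(L)$ may lie below the noise level. The second test in (2) then separates signal from noise without knowing that level.

Call $\kappa=\kappa(n)$ *admissible* if
$$\kappa_0\le\kappa\le\kappa_1(\log n)^{(\omega-1)/2}.$$
Here $\kappa_1$ is any fixed constant. The constant $\kappa_0$ depends only on $p$, the wavelet, the dependence constants and a bound on $\|f\|_\infty$.

All statements are for $n$ sufficiently large. Implied constants are uniform over $f\in\mathcal F(M)$ and over the processes satisfying the stated condition.

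**Theorem 1.** Let $\omega\in[1,2]$ and assume $(\Phi_\omega)$ or $(\Lambda)$. With $\rho=0$, $h=1$ and $\kappa$ admissible,
$$\mathbb E\|\hat f-f\|_p^p\lesssim\begin{cases}n^{-ps/(2s+1)},&\Delta_0>0,\\ \tau^{2p\gamma_0},&\Delta_0<0,\\ \tau^{2p\gamma_0}(\log n)^{(1-\pi/q)_+},&\Delta_0=0.\end{cases}$$

With $\kappa$ constant, this matches the i.i.d. lower bound whenever $\Delta_0\ne0$. It also lowers the logarithmic exponent of [11] when $\Delta_0=0$.

With $\omega=2$ and $\kappa=\log\log n$, the estimator uses **no unknown quantity**. It covers $(\Lambda)$ and every decay $\phi(r)=O(r^{-a})$ with $a>1$. It keeps the exact rate when $\Delta_0>0$, and otherwise pays only a power of $\log\log n$.

**Theorem 2.** Let $a>1$ and $\rho=1/a$.

(a) Over the processes satisfying $(A_a)$ with marginal in $\mathcal F(M)$, and also over those satisfying $(B_a)$,
$$\inf_{\tilde f}\sup\ \mathbb E\|\tilde f-f\|_p^p\asymp n^{-p\gamma_\rho}+n^{-a}\qquad\text{if }\Delta_\rho\ne0.$$
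If $\Delta_\rho=0$, the lower bound still holds, and the upper bound holds with a factor $(\log n)^p$ on its first term.

(b) Assume $(A_a)$. With $h>\max(a,p/2)$ and $\kappa$ admissible, the adaptive estimator satisfies
$$\mathbb E\|\hat f-f\|_p^p\lesssim n^{-a}(\log n)^{C}+\begin{cases}n^{-ps/(2s+1)},&\Delta_\rho>0,\\ \tau^{2p\gamma_\rho},&\Delta_\rho<0,\\ \tau^{2p\gamma_\rho}(\log n)^p,&\Delta_\rho=0,\end{cases}$$
where $C=C(a,p)$.

For $\pi\ge p$, the exact i.i.d. rate is therefore attained adaptively under $\alpha$-mixing as soon as $a>\max(1,p/2)$. For $p=2$ this is $a>1$, compared with $a>5$ and a logarithmic loss in [1]. For $p>2$ it also improves the non-adaptive mixing condition $a>p-1$.

On inhomogeneous balls the rate can change. For $p=2$, $\pi=1$, $s=3/2$ and $a=4/3$, the minimax risk is of order $n^{-8/11}$, whereas the i.i.d. risk is of order $n^{-3/4}$.

The last theorem concerns estimators that are polynomially faster at one density $f_0$. Adaptation requires this whenever $f_0$ also belongs to a smoother ball with a polynomially faster rate.

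**Theorem 3.** Fix $\eta>0$ and consider one of the following dependence classes:

(a) $(\Phi_\omega)$ with $0\le\omega<1$, where $\Delta_0>0$ and $\gamma=\gamma_0$;

(b) $(B_a)$ with $a>1$, where $\Delta_{1/a}<0$ and $\gamma=\gamma_{1/a}$.

Suppose an estimator has risk at most $n^{-p\gamma-\eta}$ for every process in the class with marginal $f_0$. Then its maximal risk over the class, with marginals in $\mathcal F(M)$, is $\gtrsim((\log n)^{1-\omega}/n)^{p\gamma}$ in case (a) and $\gtrsim(\log n/n)^{p\gamma}$ in case (b).

Thus $\omega=1$ is the exact threshold for Theorem 1. The logarithm in the sparse case of Theorem 2(b) is also necessary for adaptation when $p\gamma_\rho<a$.

**Scope.** Theorem 1 covers both families for which [11] verifies (D). Its last two bounds are also attainable under (D) alone, as shown in Section 6. I do not prove the first bound under (D) alone, because (D) does not bound covariances between different wavelets. Theorem 2(b) takes $a$ as an input, and its logarithms on the term $n^{-a}$ and at $\Delta_\rho=0$ are not claimed to be sharp. Some cited papers allow unbounded densities or $\tau$-mixing, which are not treated here.

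**Origins of the method.** The estimator draws on block thresholding [12], rank-dependent thresholds [3], Scheffé-type tests [8] and median-of-means selection [16]. Median-of-means bounds under $\alpha$-mixing also appear in [17].

## 3. Two deterministic lemmas

For $x\in\mathbb R^N$, let $x^*_1\ge\dots\ge x^*_N$ be the ordered absolute values, and let $x^{**}_r=r^{-1}\sum_{i\le r}x_i^*$. We use the elementary inequality

$$(x+x')^*_r\le x^*_{\lceil r/2\rceil}+x'^*_{\lceil r/2\rceil}.\tag{3}$$

Fix a level and omit $j$. Put
$$R=M2^{-j(u+1/2)}\ge|\theta|_\pi,\qquad z=y-\theta,\qquad\zeta_k=\min(|z_k|,9R).$$
Call a shell *bad* if $\lambda\ge T(L)$ and $|\hat\mu-v\cdot\theta/L|>\lambda/4$. Define $e_k=0$ on bad shells and $e_k=\hat\theta_k-\theta_k$ elsewhere.

We also use a *known-radius rule*, which keeps a shell if and only if $\lambda L^{1/\pi}\le4R$. For this rule we set $T=0$ and declare no shell bad.

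**Lemma 4.** For both rules and $1\le r\le N$,
$$e^*_r\lesssim\min\{Rr^{-1/\pi},\ \zeta^{**}_r+T(r)\}.$$
For rule (2), moreover, $|e|_\pi\le9|\theta|_\pi$.

*Proof. First bound.* Under (2), a kept shell that is not bad has $v\cdot\theta/L\ge\lambda/4$. By Jensen's inequality,
$$|y\mathbf 1_G|_\pi\le2\lambda L^{1/\pi}\le8|\theta\mathbf 1_G|_\pi.$$
Outside such shells, $|e_k|\le|\theta_k|$. Hence $|e|_\pi\le9|\theta|_\pi$, and $e_r^*\le9Rr^{-1/\pi}$.

Under the known-radius rule, $|\hat\theta|_\infty\le8R$. If $\pi<\infty$, the kept shells of height at least $\lambda$ contain at most $2(4R/\lambda)^\pi$ indices. Thus $\hat\theta_r^*\le16Rr^{-1/\pi}$, and (3) gives the first bound.

For both rules, $|e|_\infty\le9R$.

*Second bound.* Let $D$ be the union of the discarded shells that are not bad and have $\lambda\le2R$. We claim that

$$|e_k|\le\zeta_k+|y_k|\mathbf 1_D(k).\tag{4}$$

On bad shells there is nothing to prove. The other cases are as follows.

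- If $k$ is kept, or if $y_k=0$, then $|e_k|=|z_k|\le9R$.
- If $k\in D$, then $|z_k|\le5R$, so $\zeta_k=|z_k|$, and $|e_k|=|\theta_k|\le|z_k|+|y_k|$.
- If $k$ is in a discarded shell with $\lambda>2R$, then $\zeta_k\ge R\ge|e_k|$.

A shell in $D$ satisfies $\lambda<T(L)$ or $v\cdot\theta/L<3\lambda/4$. For the known-radius rule the latter holds because $v\cdot\theta/L\le RL^{-1/\pi}<\lambda/4$. Since $v\cdot y/L\ge\lambda$, the second alternative implies $\zeta_L^{**}\ge\lambda/4$. So every shell in $D$ satisfies
$$\lambda\le H(L):=\max\{4\zeta_L^{**},T(L)\}.$$
The function $H$ is nonincreasing and $LH(L)$ is nondecreasing. For $T$, the second property follows from $\rho\le1$ and $\omega\le2$.

Suppose the $r$th largest entry of $|y|\mathbf 1_D$ is nonzero and lies in the shell of height $\lambda$. The shells in $D$ of heights $2^i\lambda$, $i\ge0$, contain at least $r$ indices. One of them therefore has size $L\ge2^{-i-1}r$. Consequently
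$$\lambda\le2^{-i}H(L)\le\min(1,2L/r)H(L)\le2H(r).$$
Thus $(y\mathbf 1_D)^*_r\le4H(r)$. By (3) and (4), $e_r^*\le5H(\lceil r/2\rceil)\le10H(r)$. ∎

For $0\le i\le j$, put
$$t_{ij}(\sigma,\rho)=2^{-i/p}\min\{\sigma2^{(j+i\rho)/2},\,2^{-js+i/\pi}\}.$$
Define
$$S(\sigma,\rho)=\sum_{i\le j}t_{ij}(\sigma,\rho),\qquad S_T=\sum_{i\le j}t_{ij}\big(\tau(1+j-i)^{-\omega/2},\rho\big)\le S(\tau,\rho).$$

**Lemma 5.** Let $0<\sigma\le1/2$. Then $S(\sigma,\rho)\lesssim\sigma^{2\gamma_\rho}$ if $\Delta_\rho\ne0$, with an extra factor $\log(1/\sigma)$ if $\Delta_\rho=0$. If $\Delta_\rho>0$ and $\kappa$ is admissible, then $S_T\lesssim n^{-s/(2s+1)}$.

*Proof.* Splitting at the crossing point gives, for $x,x'\ge0$,

$$\sum_{j\in\mathbb Z}\min\{x2^{j/2},x'2^{-js}\}\lesssim x^{2s/(2s+1)}x'^{\,1/(2s+1)}.\tag{5}$$

Using (5), or summing only the second entry of the minimum, we get

$$\sum_{j\ge i}t_{ij}(\sigma,\rho)\lesssim\min\big\{\sigma^{2s/(2s+1)}2^{-i\Delta_\rho/(2s+1)},\ 2^{-i(u+1/p)}\big\}.\tag{6}$$

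Summing over $i$ proves the bound on $S$ for $\Delta_\rho\ge0$. If $\Delta_\rho<0$, the first entry of (6) increases geometrically and the second decreases geometrically. They meet at $2^{-i}=\sigma^{2/(2u+1+\rho)}$, where both equal $\sigma^{2\gamma_\rho}$.

For $S_T$, choose $\delta>0$ with $3\delta/2<1/2-s/(2s+1)$, and put $\ell=\delta\log_2n$.

- If $j-i\ge\ell$, admissibility gives $\tau(1+j-i)^{-\omega/2}\lesssim n^{-1/2}$. These terms sum to $\lesssim S(n^{-1/2},\rho)$.
- By (6), the terms with $i\ge\ell$ sum to $\lesssim\tau^{2s/(2s+1)}n^{-\delta\Delta_\rho/(2s+1)}$.
- Each of the remaining $O(\log^2n)$ terms is at most $\tau n^{3\delta/2}$.

All three contributions are $O(n^{-s/(2s+1)})$. ∎

## 4. The pilot estimate

We continue to work at a fixed level $j\le J$. Write $\mathcal A_i=\sigma(X_t,\,t\le i)$. For a continuous function $g$ with total variation $V(g)$, let $\bar g=g-\mathbb Eg(X_0)$. Integration by parts gives

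$$|\mathbb E[\bar g(X_{i+r})\mid\mathcal A_i]|\le V(g)\phi(r).\tag{7}$$

**Lemma 6.** Under the hypotheses of Theorem 1,
$$\mathbb P(|z_k|>x/\sqrt n)\le Ce^{-cx^2}\qquad(0\le x\le\log^2n),$$
with $c,C$ independent of $\kappa$. Consequently $\mathbb E|z_k|^b\lesssim n^{-b/2}$ for every fixed $b\ge1$.

*Proof.* The moment bound follows from the tail bound and $|z_k|\lesssim\sqrt n$. The dither is at most $1/n$ and only affects the constants.

Under $(\Lambda)$, we use [11, Proposition 4.2 and Lemma 3.1], which rest on [10]. They state that the undithered mean over $m_0$ observations deviates from $\theta_k$ by at least $x/\sqrt{m_0}$ with probability at most
$$2\exp\Big(-\frac{x^2}{C+C(2^j/m_0)^{b_1/(2+4b_1)}x^{(2+3b_1)/(1+2b_1)}}\Big).$$
The denominator is bounded for $j\le J$ and $x\le\log^2n$.

Under $(\Phi_\omega)$, we use a multiplicative version of Gordin's martingale approximation. Let $g$ be the positive or negative part of $\psi_{jk}$. Put
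$$g_i=\bar g(X_i),\qquad Q_i=\sum_{r\ge1}\mathbb E[g_{i+r}\mid\mathcal A_i],\qquad H_0=(1+B)V(g).$$
Then $|g_i|,|Q_i|\le H_0$ and $\mathbb E[g_i+Q_i\mid\mathcal A_{i-1}]=Q_{i-1}$. For $|t|H_0\le1/4$, it follows that
$$W_i=(1+tQ_i)\prod_{l=1}^i\Big(1+\frac{tg_l}{1+tQ_l}\Big)$$
is a positive martingale with mean $1$. From $\log(1+x)\ge x-x^2$ for $|x|\le1/3$,
$$\log\Big(1+\frac{tg_l}{1+tQ_l}\Big)\ge tg_l-4t^2H_0|g_l|.$$
Since $g\ge0$, we have $|g_l|\le g_l+2\mathbb Eg(X_0)$. With $\Sigma=\sum_{l\le m_0}g_l$, this gives
$$\mathbb E\exp\{(t-4t^2H_0)\Sigma\}\le\tfrac43\exp\{8t^2H_0m_0\mathbb Eg(X_0)\}.$$
Here $H_0\lesssim\sqrt N$ and $\mathbb Eg(X_0)\lesssim N^{-1/2}$. Using both signs of $t$, we obtain
$$\mathbb P(|\Sigma|>x\sqrt{m_0})\le3\exp\{-tx\sqrt{m_0}/2+Ct^2m_0\},\qquad0<t\le\frac1{8H_0}.$$
Take $t=x/(4C\sqrt{m_0})$. This is allowed because $\sqrt{N/n}\,\log^2n\to0$. ∎

Now assume $(A_a)$ and let $\rho=1/a$. Let $v\in\{0,\pm1\}^N$ have $L$ nonzero entries, and put $g_v=\sum_kv_k\psi_{jk}$. Then $\|g_v\|_\infty^2\lesssim N$ and $\mathbb Eg_v(X_0)^2\lesssim L$. Cauchy–Schwarz and the inequality $|\mathrm{Cov}(F,G)|\le4\alpha\|F\|_\infty\|G\|_\infty$ give, for every block length $m'$,

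$$\frac1{m'}\mathrm{Var}\sum_{i\le m'}g_v(X_i)\lesssim L+\sum_{r\ge1}\min(L,Nr^{-a})\lesssim L(N/L)^\rho.\tag{8}$$

Averaging over the signs of $v$ shows that the same bound holds for the sum of the normalised variances of any $L$ coordinates. Adjoining the independent dither variables to the blocks does not increase their $\alpha$-coefficients.

**Lemma 7.** Under $(A_a)$, with $h>\max(a,p/2)$,
$$\big(\mathbb E(\zeta_r^{**})^p\big)^{1/p}\lesssim n^{-1/2}(N/r)^{\rho/2}+R\,(Nn^{-a}/r)^{1/p}.$$

*Proof.* Order the coordinates by decreasing variance of a pilot mean. By (8), the $k$th variance is $\lesssim\sigma_k^2$, where $\sigma_k=n^{-1/2}(N/k)^{\rho/2}$.

If $|z_k|>t$, then at least $h$ pilot means deviate by more than $t$. Chebyshev's inequality and the gaps between the blocks give
$$\mathbb P(|z_k|>t)\lesssim(\sigma_k/t)^{2h}+n^{-a}.$$
Let $O=\{k:|z_k|>\sigma_kn^{a/(2h)}\}$ and $z'_k=|z_k|\mathbf 1_{k\notin O}$. Then $\mathbb E|O|\lesssim Nn^{-a}$, and $\mathbb P(z'_k>t)\lesssim(\sigma_k/t)^{2h}$ for all $t>0$.

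Choose $b$ with $\max(p,2a)<b<2h$, so that $\mathbb E(z'_k)^b\lesssim\sigma_k^b$. Since $\zeta\le z'+9R\mathbf 1_O$, Hölder's inequality gives
$$\zeta_r^{**}\le\frac1r\sum_{k\le r}z'_k+\Big(\frac1r\sum_{k>r}(z'_k)^b\Big)^{1/b}+9R\Big(\frac{|O|}r\Big)^{1/p}.$$
The first two terms have $L^b$ norm $\lesssim\sigma_r$, because $\rho/2<1<b\rho/2$. The last term gives the stated remainder. ∎

## 5. The validation step

Let $U$ be the union, over all levels, of the supports of the wavelets in bad shells. Let $|U|$ be its Lebesgue measure.

**Lemma 8.** Under the hypotheses of Theorem 1, $\kappa^p\mathbb E|U|\lesssim n^{-p/2}$. Under those of Theorem 2(b), $\kappa^p\mathbb E|U|\lesssim n^{-p/2}+n^{-a}(\log n)^C$.

*Proof.* Fix a level. Let $\mathcal G_l$ be generated by the dithered pilot means and $Y_1,\dots,Y_l$. Let $Z=Z_l$ be the undithered mean of validation block $l$, minus $\theta$.

We construct variables $\Xi_l\ge0$ such that, for every $v\in\{0,\pm1\}^N$ with $L\ge1$ nonzero entries,

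$$\mathbb P\big(|v\cdot Z|>LT(L)/8\mid\mathcal G_{l-1}\big)\le\frac1{16}+\frac NL\,\Xi_l.\tag{9}$$

In each case we first show that

$$\mathbb E(v\cdot Z)^2\lesssim\frac{L^2(N/L)^\rho}{m(2+\log L)^\omega}\lesssim\frac{L^2T(L)^2}\kappa.\tag{10}$$

The second inequality holds because $m\tau^2\gtrsim\kappa$. The constants in (10) do not depend on $\kappa$ or $\kappa_1$. For $\kappa_0$ large, (10) therefore yields $64\,\mathbb E(v\cdot Z)^2\le L^2T(L)^2/32$.

**Case $(\Phi_\omega)$.** Number the block $1,\dots,m$ and let $g=g_v$. We have
$$V(g),\,V(|\bar g|)\lesssim L\sqrt N,\quad V(\bar g^2)\lesssim LN,\quad\mathbb E|\bar g(X_0)|\lesssim L/\sqrt N,\quad\mathbb E\bar g(X_0)^2\lesssim L.$$
Since $N\le m$, inequality (7) gives
$$\sum_{i\le m}\mathbb E[\bar g(X_i)^2\mid\mathcal A_0]\lesssim mL,\qquad\sum_{i\le m}\mathbb E[|\bar g(X_i)|\mid\mathcal A_0]\lesssim\frac{mL}{\sqrt N}.$$
Apply Cauchy–Schwarz with the first bound. Alternatively, condition on $\mathcal A_i$ and apply (7) with the second. For $r\ge1$ this yields
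$$\Big|\sum_{i\le m-r}\mathbb E[\bar g(X_i)\bar g(X_{i+r})\mid\mathcal A_0]\Big|\lesssim mL\min\{1,L\phi(r)\}.$$
Splitting the sum at $r=\sqrt L$ gives

$$1+\sum_{r\ge1}\min\{1,L\phi(r)\}\lesssim\frac L{(2+\log L)^\omega}.\tag{11}$$

So (10) holds even conditionally on $\mathcal A_0$ and the dither. Chebyshev's inequality proves (9) with $\Xi_l=0$.

**Case $(\Lambda)$.** The bound on $f_r$ and the Lipschitz covariance inequality give
$$|\mathrm{Cov}(\psi_{jk}(X_0),\psi_{jk'}(X_r))|\lesssim\min\{N^{-1}e^{Br^{b_2}},N^3e^{-b_0r^{b_1}}\}\le c_r,$$
where $c_r=\exp\{(3Br^{b_2}-b_0r^{b_1})/4\}$. Thus $|\mathrm{Cov}(g_v(X_0),g_v(X_r))|\lesssim L\min(1,Lc_r)$. Inequality (11), with $c_r$ in place of $\phi(r)$, proves (10).

Put $\Gamma=\mathbb E[ZZ^\top\mid\mathcal G_{l-1}]-\mathbb EZZ^\top$. Let $F$ be the average of $\mathrm{sign}\,\Gamma_{kk'}$ over the dither. It is a function of the observations in earlier blocks, and $|F|\le1$.

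Shifting the earlier block means by a vector $w$ changes this average by at most $n|w|_1$. Hence $\mathrm{Lip}F\lesssim nN^{3/2}$. The function $Z_kZ_{k'}$ has supremum $\lesssim N$ and Lipschitz constant $\lesssim N^2$. Therefore
$$\mathbb E|\Gamma_{kk'}|=\mathrm{Cov}(F,Z_kZ_{k'})\lesssim n^7e^{-b_0m^{b_1}}.$$
Since $T(L)\ge8/n$, Chebyshev's inequality proves (9) with $\Xi_l=n^2\sum_{k,k'}|\Gamma_{kk'}|$. Its mean decays faster than every power of $n$.

**Case $(A_a)$.** Inequality (8) gives (10), and also $\mathbb E|Z|_2^2\lesssim N/m$. Choose $C_1$ so that the event $A=\{|Z|_2^2\le C_1N/m\}$ has probability at least $31/32$.

We use the inequality of Dehling and Philipp [7]. If $F,G$ are bounded Hilbert-space-valued variables whose $\sigma$-fields have strong mixing coefficient $\alpha$, then
$$|\mathbb E\langle F,G\rangle-\langle\mathbb EF,\mathbb EG\rangle|\le C\alpha\|F\|_\infty\|G\|_\infty,$$
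with $C$ absolute. Apply it in the Hilbert–Schmidt norm, with
$$G=ZZ^\top\mathbf 1_A,\qquad\Gamma=\mathbb E[G\mid\mathcal G_{l-1}]-\mathbb EG,\qquad F=\Gamma/\|\Gamma\|_{HS},$$
where $F=0$ if $\Gamma=0$. It gives $\mathbb E\|\Gamma\|_{HS}\lesssim\alpha(m)N/m$. Likewise, $\xi=|\mathbb P(A\mid\mathcal G_{l-1})-\mathbb P(A)|$ has mean $\lesssim\alpha(m)$.

Since $v^\top\Gamma v\le L\|\Gamma\|_{HS}$, the left side of (9) is at most
$$\frac1{32}+\xi+\frac1{32}+\frac{64\|\Gamma\|_{HS}}{LT(L)^2}.$$
Also $T(L)\gtrsim\tau/\log n$. So (9) holds with
$$\Xi_l=\xi+\frac{C\log^2n}{N\tau^2}\|\Gamma\|_{HS},\qquad\mathbb E\Xi_l\lesssim m^{-a}\log^2n.$$

**Conclusion.** Fix a height $\lambda$. Its sign vector $v$ is $\mathcal G_0$-measurable. Let $I_l$ be the indicator of $|v\cdot(Y_l-\theta)|>LT(L)/4$, with $I_l=0$ if the shell is empty. The dither contributes at most $L/n\le LT(L)/8$, so (9) bounds $p_l=\mathbb E[I_l\mid\mathcal G_{l-1}]$.

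By Azuma's inequality, $\sum_l(I_l-p_l)<K/4$ outside an event of probability at most $e^{-K/32}$. Let $\bar\Xi=K^{-1}\sum_l\Xi_l$. If in addition $L\ge16N\bar\Xi$, then $\sum_lI_l<3K/8$. The median $\hat\mu$ is then within $T(L)/4$ of $v\cdot\theta/L$, so the shell is not bad. Hence
$$\mathbb E\Big[\frac LN\mathbf 1_{\{\text{shell is bad}\}}\Big]\le16\,\mathbb E\bar\Xi+n^{-\kappa/32}.$$

A bad shell has $8/n\le\lambda\lesssim\sqrt n$, and its wavelets cover a set of measure $\lesssim L/N$. Sum over the $O(\log^2n)$ possible pairs $(j,\lambda)$ and take $\kappa_0\ge32p$. ∎

## 6. Proofs of the upper bounds

Put $\mathcal E_j=\sum_ke_{jk}\psi_{jk}$ and $\mathcal E=\sum_{j\le J}\mathcal E_j$.

By (1), the levels above $J$ contribute $\lesssim2^{-Js'}$ in $L^p$ norm, where $s'=\min(s,u+1/p)>\gamma_\rho$. This is $o(n^{-\gamma_\rho})$, since $2^J=n^{1-o(1)}$.

Take $\kappa_0\ge\|f\|_\infty$. Clipping then cannot increase the pointwise error, and it bounds the error on $U$ by $\kappa$. Coefficients in bad shells have no effect outside $U$. Therefore

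$$\mathbb E\|\hat f-f\|_p^p\lesssim\mathbb E\|\mathcal E\|_p^p+n^{-p\gamma_\rho}+\kappa^p\mathbb E|U|.\tag{12}$$

Lemma 8 controls the last term. For the first, group the ranks dyadically and use (1):

$$\|\mathcal E\|_p\lesssim\sum_{j\le J}2^{j(1/2-1/p)}\sum_{r=2^d\le N_j}r^{1/p}(e_j)^*_r.\tag{13}$$

With $i=(j-d)_+$ we have $N_j/r\asymp2^i$, and each $i$ arises for boundedly many $d$. Moreover,

$$2^{j(1/2-1/p)}r^{1/p}\min\{\sigma(N_j/r)^{\rho/2},Rr^{-1/\pi}\}\asymp t_{ij}(\sigma,\rho).\tag{14}$$

**Theorem 2, upper bounds.** Insert Lemmas 4 and 7 into (13) and apply Minkowski's inequality. The remainder in Lemma 7 contributes
$$\lesssim n^{-a/p}\sum_j(1+j)2^{-ju}\lesssim n^{-a/p}.$$
By (14),
$$(\mathbb E\|\mathcal E\|_p^p)^{1/p}\lesssim S(n^{-1/2},\rho)+S_T+n^{-a/p}.$$
Lemma 5 and (12) prove part (b).

For part (a), use the known-radius rule without clipping. Then $U$ is empty and $S_T$ is absent, so Lemma 5 gives the stated upper bound. ∎

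**Theorem 1, $\Delta_0>0$.** Choose $b>\max(p,2)$ so large that $\Delta_{2/b}>0$. By Lemma 6,
$$\big(\mathbb E(\zeta_r^{**})^p\big)^{1/p}\le\Big(\frac1r\sum_k\mathbb E|z_k|^b\Big)^{1/b}\lesssim n^{-1/2}(N/r)^{1/b}.$$
Lemma 4, (13), (14) and Lemma 5 give
$$(\mathbb E\|\mathcal E\|_p^p)^{1/p}\lesssim S(n^{-1/2},2/b)+S_T\lesssim n^{-s/(2s+1)}.$$

**Theorem 1, $\Delta_0\le0$.** Let $\Omega$ be the event that $|z_{jk}|\le\tau$ for all $j\le J$ and all $k$. Lemma 6 gives $\mathbb P(\Omega^c)\lesssim n^{1-c\kappa^2}$. The loss is at most $\kappa^p$, so $\Omega^c$ is negligible for large $\kappa_0$. It suffices to bound $\mathcal E$ on $\Omega$.

On $\Omega$, Lemma 4 gives

$$|e_j|_\infty\lesssim\tau,\qquad|e_j|_\pi\lesssim|\theta_j|_\pi.\tag{15}$$

By (13) and (14), $\|\mathcal E\|_p\lesssim S(\tau,0)$. This settles the case $\Delta_0<0$.

If $\Delta_0=0$, then $p=\pi(2s+1)$. We use Hedberg's pointwise interpolation argument [13]. Let $\mathcal M=\max_{j\le J}2^{js}|\mathcal E_j|$. Since $|\mathcal E_j|\lesssim\min\{\tau2^{j/2},2^{-js}\mathcal M\}$, inequality (5) gives $|\mathcal E|^p\lesssim\tau^{2p\gamma_0}\mathcal M^\pi$. By (1), (15) and Hölder's inequality,
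$$\int\mathcal M^\pi\le\sum_{j\le J}2^{js\pi}\|\mathcal E_j\|_\pi^\pi\lesssim\sum_{j\le J}\big(2^{j(u+1/2)}|\theta_j|_\pi\big)^\pi\lesssim J^{(1-\pi/q)_+}.$$
This completes the proof of Theorem 1. ∎

*Remark.* Under (D) alone, Lemma 6 still follows from [11, Lemma 3.1]. Ordinary hard thresholding at $2\tau$ has coefficient errors at most $\min(|\theta_{jk}|,3\tau)$ on $\Omega$, so (15) holds. After clipping, that estimator satisfies the last two bounds of Theorem 1.

## 7. Proofs of the lower bounds

### Two tools

**A hidden chain.** Take a law $\nu$ on a finite set, densities $g_x$ indexed by that set, and a number $D\ge1$. Consider the stationary chain that, at each time, is redrawn from $\nu$ with probability $1/D$ and otherwise stays where it is. Given the chain, draw the $X_t$ independently, with density $g_x$ when the state is $x$.

The marginal density is $f=\sum_x\nu(x)g_x$. A redraw erases all dependence on the past, so

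$$\beta(r)\le e^{-r/D}\Big(1-\sum_x\nu(x)^2\Big),\qquad\phi(r)\le e^{-r/D}\max_x\sup_t\Big|\int_{-\infty}^t(g_x-f)\Big|.\tag{16}$$

We will use $e^{-r/D}\le C_a(D/r)^a$.

Let $P$ and $P'$ be the sample laws for $\nu$ and $\nu'$, with the same $g_x$ and $D$. Revealing the redraw times and the states can only increase the Kullback–Leibler divergence. Thus

$$\mathrm{KL}(P'\|P)\le(1+n/D)\,\mathrm{KL}(\nu'\|\nu).\tag{17}$$

**A two-point bound.** Suppose the marginals $f,f'$ are at $L^p$ distance $d$, and $\mathrm{KL}(P'\|P)\le\mathcal K$. Then every estimator $\tilde f$ satisfies

$$\mathbb E_P\|\tilde f-f\|_p^p\ge\tfrac14e^{-2\mathcal K}(d/2)^p\quad\text{or}\quad\mathbb E_{P'}\|\tilde f-f'\|_p^p\ge\tfrac12(d/2)^p.\tag{18}$$

Indeed, let $A=\{\|\tilde f-f\|_p\ge d/2\}$. Data processing gives $P'(A)\log(1/P(A))\le\mathcal K+\log2$. If $P(A)<e^{-2\mathcal K}/4$, then $P'(A)\le1/2$, which proves (18).

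Fix an interval $I$ on which $f_0$ is bounded away from zero. Below, $c>0$ is a sufficiently small constant.

### Theorem 2(a)

It suffices to use processes satisfying $(B_a)$. The bound $n^{-ps/(2s+1)}$ is the i.i.d. lower bound of [9]. Two further terms remain.

**The term $n^{-a}$.** Fix $f_1\ne f_0$ in $\mathcal F(M)$, for example $f_0$ plus a small multiple of a wavelet supported in $I$. Use two states with densities $f_0,f_1$. Take $\nu(1)=\varepsilon=cn^{-a}$ and $D=n$.

By (16), $\beta(r)\le2\varepsilon e^{-r/n}\le Br^{-a}$. The marginal $f=(1-\varepsilon)f_0+\varepsilon f_1$ belongs to $\mathcal F(M)$.

With probability at least $\varepsilon/e$, the chain stays in state $1$ throughout the sample. The sample law therefore dominates $\varepsilon/e$ times the law of an i.i.d. sample from $f_1$. The sum of the risks under these two processes is thus
$$\gtrsim\varepsilon\|f-f_1\|_p^p\gtrsim n^{-a}.$$

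**The sparse term.** Choose a wavelet $\psi_{jk}$ with $j\ge1$ supported in $I$, and put $w=\psi_{jk}/\|\psi_{jk}\|_1$. Set $\varepsilon=c2^{-j}$ and $D=2^{j/a}$. Use three states $0,+,-$, with
$$g_0=\frac{f_0-\varepsilon|w|}{1-\varepsilon},\qquad g_\pm=|w|\pm w,\qquad\nu_\delta(0)=1-\varepsilon,\qquad\nu_\delta(\pm)=\frac{\varepsilon(1\pm\delta)}2.$$
The functions $g_0,g_\pm$ are densities, since $\int w=0$ and $\varepsilon\|w\|_\infty\lesssim c$. By (16),
$$\beta(r)\le2\varepsilon e^{-r/D}\le Br^{-a}.$$

The marginal is $f_0+\varepsilon\delta w$. Compare $\delta=0$ with $\delta=2^{-ju}$. The perturbation has Besov norm $\lesssim c$, so both marginals are in $\mathcal F(M)$. Their distance is $d\asymp2^{-j(u+1/p)}$. Since $\mathrm{KL}(\nu_\delta\|\nu_0)\le\varepsilon\delta^2$, inequality (17) allows us to take

$$\mathcal K=c\big(1+n2^{-j(2u+1+1/a)}\big).\tag{19}$$

Choose the least $j$ with $n2^{-j(2u+1+1/a)}\le1$. Then (18) gives the lower bound $n^{-p(u+1/p)/(2u+1+1/a)}$. ∎

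### Theorem 3

**Case (b).** In the preceding construction, choose the least $j$ with $n2^{-j(2u+1+1/a)}\le\log n$. Then $d\asymp(\log n/n)^\gamma$, and (19) gives $\mathcal K\le c(1+\log n)$. Take $2c<\eta$. The hypothesis excludes the first alternative of (18), and the second is the claim.

**Case (a).** Choose $\asymp2^j$ wavelets of level $j$ with disjoint supporting intervals inside $I$. Let $w$ be $c2^{-j/2}$ times their sum. Use two states, with
$$g_\pm=f_0\pm w,\qquad\nu_\delta(\pm)=\frac{1\pm\delta}2,\qquad D=2^jj^{-\omega}.$$
Each wavelet has integral zero, so $\sup_t|\int_{-\infty}^tw|\lesssim c2^{-j}$. By (16),
$$\sum_r\phi(r)(1+\log r)^\omega\lesssim c2^{-j}D(\log D)^\omega\lesssim c.$$
Thus $(\Phi_\omega)$ holds.

Compare $\delta=0$ with $\delta=c2^{-js}$. Both marginals $f_0+\delta w$ belong to $\mathcal F(M)$, and their distance is $d\asymp2^{-js}$. Choose the least $j\ge1$ with $nj^\omega2^{-j(2s+1)}\le\log n$. Since $\mathrm{KL}(\nu_\delta\|\nu_0)\le\delta^2$, inequality (17) allows $\mathcal K=c^2(1+\log n)$, and
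$$d\asymp\big((\log n)^{1-\omega}/n\big)^{s/(2s+1)}.$$
For $2c^2<\eta$, the first alternative of (18) is again excluded, and the second is the claim. ∎
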